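\documentclass[11pt]{article}
\usepackage{amsmath, amsfonts, amsthm, amssymb}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{ques}[thm]{Question}

\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\hd}{\dim_{\textup{H}}}
\newcommand{\pd}{\dim_{\textup{P}}}
\newcommand{\ubd}{\overline{\dim}_{\textup{B}}}

\title{Sums and Fourier transforms of $p$-Cantor sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
For $p>1$, the $p$-Cantor set $C_p$ is the Cantor set whose gaps, listed generation by generation from left to right, have lengths $n^{-p}$. Its dimension is $1/p$, and it is smoothly conjugate to a self-similar set.

We prove that $C_p+C_q$ has positive Lebesgue measure if and only if $1/p+1/q>1$, and that its Hausdorff dimension is always $\min\{1,1/p+1/q\}$. Positivity of the measure was previously known for almost all parameters. We show that there are no exceptions, although the conjugate self-similar sets do have them. The same holds for any number of summands, and $C_p$ adds its full dimension to every analytic set whose Hausdorff and packing dimensions agree.

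We also show that the Fourier transform of the natural measure on $C_p$ is $O(|\xi|^{-1/(2p(p+1))})$ for every $p$. It was an open problem whether it tends to zero.
\end{abstract}

\section{Introduction}

Given two Cantor sets $E,F \subset \R$, \emph{how large is the sumset $E+F$}? The sumset is a projection of $E \times F$, so Marstrand's theorem \cite{Marstrand} suggests an answer for reasonably regular sets: the dimension should be $\min\{1,\hd E+\hd F\}$, and the Lebesgue measure should be positive when $\hd E+\hd F>1$. Marstrand's theorem confirms this for $E+\lambda F$ and almost every $\lambda$, but it gives no information about a particular $\lambda$. Much of the work on this question was prompted by conjectures of Palis in smooth dynamics, see \cite{MY}.

For specific sets, the dimension is much better understood than the measure. The expected dimension formula was proved by Peres and Shmerkin \cite{PS} for self-similar sets with incommensurable contraction ratios, and by Hochman and Shmerkin \cite{HS} for $C^{1+\alpha}$ regular Cantor sets under a similar hypothesis. Moreira \cite{Moreira} proved it for $C^2$ regular Cantor sets when one of them is essentially non-linear. Some such hypothesis is needed, because self-similar sets with the same contraction ratio can resonate. Even without resonance, the convolution of the natural measures can be singular when the dimensions sum to more than one \cite{NPS}.

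This paper concerns a classical family of non-linear Cantor sets, the \emph{$p$-Cantor sets} $C_p$. They are the basic examples in the theory of sets with prescribed gap lengths, which goes back to Besicovitch and Taylor \cite{BT}; see the survey \cite{ACM}. Sums of sets of this kind were studied by Cabrelli, Hare and Molter \cite{CHM}, and $C_p$ has positive and finite Hausdorff measure in dimension $1/p$ \cite{CMPS}. Garc\'ia \cite{Garcia} proved that $C_p$ is a regular Cantor set of class $C^{1+1/p}$ which is smoothly conjugate to a self-similar set $K_p$. He also showed that $C_p+C_q$ has the expected size for \emph{almost all} parameters.

This leaves open whether there are exceptional parameters, as there are for $K_p+K_q$. A closely related problem, recorded by Angelini, Cabrelli and Molter \cite[Remark 5.9]{ACM}, is whether the Fourier transform of the natural measure on $C_p$ tends to zero. For $K_p$ it does not when $2^p$ is a Pisot number \cite{Salem}. The sets $C_p$ lie between the existing theories. They are conjugate to linear sets, so essential non-linearity fails. On the other hand, the conjugacy is not $C^2$, so the Fourier decay theorems of Kaufman \cite{Kaufman} and Mosquera and Shmerkin \cite{MS} for curved images of self-similar measures do not apply.

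We settle both problems. There are no exceptional parameters, for measure or for dimension, and the Fourier transform decays polynomially for every $p$. The results are stated in Section \ref{results}. We do not prove that $C_p+C_q$ contains an interval whenever $1/p+1/q>1$; this and one other remaining question are discussed in Section \ref{questions}.

\subsection{The $p$-Cantor sets} \label{defs}

Fix $p>1$. Begin with an interval of length $\sum_{n \geq 1} n^{-p}$ and remove an open interval of length $1$. From the two remaining intervals remove open intervals of lengths $2^{-p}$ and $3^{-p}$, in this order from left to right. At the next step use the lengths $4^{-p},\dots,7^{-p}$, and so on. The lengths determine the positions of the gaps, and what remains is $C_p$.

It is convenient to have a formula for this construction. For integers $j \geq 0$ and $0 \leq i<2^j$, let $r_{j,i}=(2i+1)2^{-j-1}$. For $\tau \in [0,1]$ and real $u \geq 1$, define
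\begin{equation} \label{gdef}
g_u(\tau) \ = \sum_{(j,i) \, : \, r_{j,i}<\tau} (2^j u+i)^{-p}, \qquad \qquad h(\tau) \ = \sum_{(j,i) \, : \, r_{j,i}<\tau} 2^{-jp}.
\end{equation}
Then $C_p$ is the closure of $g_1([0,1])$, and its \emph{natural measure} $\nu_p$ is the image of Lebesgue measure under $g_1$. Thus $\nu_p$ gives mass $2^{-k}$ to each of the $2^k$ intervals which remain after $k$ steps.

Similarly, let $K_p$ be the closure of $h([0,1])$ and let $\mu_p$ be the image of Lebesgue measure under $h$. The set $K_p$ is the central Cantor set with contraction ratio $2^{-p}$ in the interval $[0,L_p]$, where $L_p=\sum_{j \geq 0} 2^{j(1-p)}$. The conjugacy from $K_p$ to $C_p$ sends $h(\tau)$ to $g_1(\tau)$, and its derivative at $h(\tau)$ is $(1+\tau)^{-p}$. So the small pieces of $C_p$ are almost similar to $K_p$, with scaling factors whose distribution is absolutely continuous. In effect, a single set $C_p$ already contains the average over $\lambda$ which Marstrand's theorem requires.

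\section{Results} \label{results}

We write $|E|$ for the Lebesgue measure of $E$, and $S_\lambda m$ for the image of a measure $m$ under $x \mapsto \lambda x$. Also $e(x)=e^{2\pi i x}$ and $\widehat{m}(\xi)=\int e(-\xi x) \, dm(x)$.

Throughout, $l \geq 1$ is an integer, $p_1,\dots,p_l>1$, and $\lambda_1,\dots,\lambda_l$ are non-zero real numbers. We put
\[
\Sigma \ = \ \lambda_1 C_{p_1}+\dots+\lambda_l C_{p_l}, \qquad s \ = \ \frac{1}{p_1}+\dots+\frac{1}{p_l}, \qquad P \ = \ \max_i p_i.
\]

\subsection{Sums of $p$-Cantor sets}

Our main theorem holds for every choice of the parameters.

\begin{thm} \label{main}
We have $\hd \Sigma=\min\{1,s\}$. Moreover:
\begin{enumerate}
\item If $s>1$, then $S_{\lambda_1}\nu_{p_1} * \dots * S_{\lambda_l}\nu_{p_l}$ is absolutely continuous, with a density in $L^r$ for some $r>1$. In particular $|\Sigma|>0$.
\item If $s \leq 1$, then $|\Sigma|=0$.
\end{enumerate}
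\end{thm}

The proof is given in Section \ref{mainproof}. For two summands with $p_1/p_2$ irrational, the dimension formula also follows from \cite{Garcia} and \cite{HS}.

The theorem is false for the conjugate sets $K_p$. For example, $K_p+K_p$ is generated by three similarities of ratio $2^{-p}$. Hence for $\log_2 3<p<2$ it has dimension less than one, while $C_p+C_p$ has positive measure. The contrast is greater for iterated sums. The $n$-fold sum of $K_p$ is a null set unless $n \geq 2^p-1$, but the number of copies of $C_p$ needed is only linear in $p$.

\begin{cor} \label{iterated}
The $n$-fold sum $C_p+\dots+C_p$ has positive measure if and only if $n>p$. It contains an interval if $n \geq 2\lfloor p \rfloor+2$.
\end{cor}

The first statement is a special case of Theorem \ref{main}. The second follows from the first, because the sum of two sets of positive measure contains an interval by Steinhaus's theorem.

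\subsection{Sums with general sets}

One of the summands may be much more general. Here $\pd$ denotes packing dimension.

\begin{thm} \label{general}
Let $A \subset \R$ be a non-empty analytic set.
\begin{enumerate}
\item If $\hd A+s>1+P(\pd A-\hd A)$, then $|A+\Sigma|>0$.
\item If $\hd A=\pd A$, then $\hd(A+\Sigma)=\min\{1,\hd A+s\}$.
\end{enumerate}
\end{thm}

We prove this in Section \ref{generalproof}. The condition $\hd A=\pd A$ holds for all Ahlfors regular sets and for all self-similar sets, with or without overlaps. For every such $A$, the set $A+C_p$ has the expected dimension, and it has positive measure as soon as $\hd A>1-1/p$.

\subsection{Fourier decay}

The next result answers the question in \cite[Remark 5.9]{ACM}, with an explicit rate.

\begin{thm} \label{fourier}
For every $p>1$ there is a constant $C$ such that
\[
|\widehat{\nu_p}(\xi)| \ \leq \ C \, |\xi|^{-\frac{1}{2p(p+1)}} \qquad (\xi \neq 0).
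\]
\end{thm}

This is proved in Section \ref{fourierproof}. It shows that the Fourier dimension of $C_p$ is at least $1/(p(p+1))$. It also shows that $C_p$ is always a set of multiplicity for trigonometric series, even when $2^p$ is a Pisot number and $K_p$ is a set of uniqueness \cite{Salem}.

\subsection{Intervals and Salem sets?} \label{questions}

Theorem \ref{main} determines when a sum has positive measure, but Corollary \ref{iterated} loses a factor of two in passing from measure to interior.

\begin{ques}
Does $C_p+C_q$ contain an interval whenever $1/p+1/q>1$?
\end{ques}

We have no reason to believe that the exponent in Theorem \ref{fourier} is sharp. A positive answer to the next question would remove the packing dimension from Theorem \ref{general}.

\begin{ques}
Is the Fourier dimension of $C_p$ equal to $1/p$?
\end{ques}

\section{Proof of Theorem \ref{fourier}: Fourier decay} \label{fourierproof}

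We write $a \lesssim b$ if $a \leq Cb$ for some constant $C$, and $a \sim b$ if $a \lesssim b \lesssim a$. In this section the constants depend only on $p$.

We first describe the pieces of $C_p$. For an integer $n \geq 1$, let $C_{p,n}$ be the closure of $g_n([0,1])$, and let $\nu_{p,n}$ be the image of Lebesgue measure under $g_n$.

\begin{lma} \label{pieces}
Let $N=2^k$, where $k \geq 0$ is an integer. There are real numbers $x_N,\dots,x_{2N-1}$ such that
\[
\nu_p \ = \ \frac{1}{N} \sum_{n=N}^{2N-1} \delta_{x_n} * \nu_{p,n} \qquad \text{and} \qquad C_p \ = \ \bigcup_{n=N}^{2N-1} (x_n+C_{p,n}).
\]
Moreover, for all $n \geq 1$ and $\tau \in [0,1]$,
\begin{equation} \label{sandwich}
(n+1)^{-p} \, h(\tau) \ \leq \ g_n(\tau) \ \leq \ n^{-p} \, h(\tau).
\end{equation}
\end{lma}

\begin{proof}
Fix $N \leq n<2N$ and let $x_n$ be the sum of $(2^j+i)^{-p}$ over all $(j,i)$ with $r_{j,i} \leq (n-N)/N$. The points $r_{j,i}$ lying strictly between $(n-N)/N$ and $(n-N+1)/N$ are those with
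\[
j=k+j', \qquad i=2^{j'}(n-N)+i', \qquad j' \geq 0, \quad 0 \leq i'<2^{j'}.
\]
For these we have $r_{j,i}=(n-N+r_{j',i'})/N$ and $2^j+i=2^{j'}n+i'$. Therefore
\[
g_1\Big(\frac{n-N+\tau}{N}\Big) \ = \ x_n+g_n(\tau) \qquad (0<\tau \leq 1),
\]
which gives both decompositions. The bounds \eqref{sandwich} follow term by term from $2^j n \leq 2^j n+i \leq 2^j(n+1)$.
\end{proof}

By \eqref{sandwich}, $C_{p,n} \subset [0,L_p N^{-p}]$ for $n \geq N$. In particular, the upper box dimension of $C_p$ satisfies
\begin{equation} \label{box}
\ubd C_p \ \leq \ 1/p.
\end{equation}

We will use the Kusmin--Landau inequality \cite[Theorem 2.1]{GK}. It states that if $\phi$ is continuously differentiable on an interval $I$, with $\phi'$ monotone and $0<\theta \leq |\phi'| \leq 1/2$ on $I$, then
\begin{equation} \label{KL}
\Big| \sum_{n \in I \cap \mathbb{Z}} e(\phi(n)) \Big| \ \leq \ \frac{C_0}{\theta}
\end{equation}
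for an absolute constant $C_0$.

The following lemma is the main estimate of the paper. It says that the pieces of one generation have, in mean square, the best Fourier decay that their dimension allows, over a polynomially long range of frequencies. Averaging over the scaling factors of the pieces is the idea behind Kaufman's argument in \cite{Kaufman}, see also \cite{MS}. Here it can be done without linearising the pieces.

\begin{lma} \label{key}
Let $c_p=1/(2pL_p)$. If $N=2^k$ and $0<|\xi| \leq c_p N^{p+1}$, then
\[
\frac{1}{N} \sum_{n=N}^{2N-1} |\widehat{\nu_{p,n}}(\xi)|^2 \ \lesssim \ \big(|\xi| N^{-p}\big)^{-1/p}.
\]
\end{lma}

\begin{proof}
Write $R=|\xi|N^{-p}$, so that $R \leq c_p N$. Expanding the square and using symmetry, the left hand side is at most
\begin{equation} \label{expand}
2 \iint_{0 \leq \tau'<\tau \leq 1} \Big| \frac{1}{N} \sum_{n=N}^{2N-1} e\big(\xi(g_n(\tau)-g_n(\tau'))\big) \Big| \, d\tau \, d\tau'.
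\end{equation}
Fix $\tau'<\tau$. Put $\Delta=h(\tau)-h(\tau') \in (0,L_p]$ and $F(u)=g_u(\tau)-g_u(\tau')$. The series for $F$ and its term by term derivative converge uniformly for $u \geq 1$, so
\[
-F'(u) \ = \ p \sum_{(j,i) \, : \, \tau' \leq r_{j,i}<\tau} 2^j (2^j u+i)^{-p-1}.
\]
Every term decreases with $u$, and hence $F'$ is monotone. Since $2^j u \leq 2^j u+i \leq 2^j(u+1)$, we also have
\[
p(u+1)^{-p-1}\Delta \ \leq \ -F'(u) \ \leq \ p u^{-p-1}\Delta.
\]
Thus on $[N,2N-1]$ the function $\phi=\xi F$ satisfies
\[
\frac{pR\Delta}{2^{p+1}N} \ \leq \ |\phi'| \ \leq \ \frac{pR\Delta}{N} \ \leq \ \frac{1}{2}.
\]
By \eqref{KL} and the trivial bound, the integrand in \eqref{expand} is $\lesssim \min\{1,(R\Delta)^{-1}\}$.

The measure $\mu_p$ gives mass $2^{-j}$ to each interval of generation $j$ in $K_p$, and these intervals are more than $2^{-jp}$ apart. Therefore $\mu_p(B(x,r)) \lesssim r^{1/p}$ for all $x$ and all $r>0$. Splitting into dyadic ranges of $|x-y|$, we conclude that \eqref{expand} is
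\[
\lesssim \ \iint \min\Big\{1,\frac{1}{R|x-y|}\Big\} \, d\mu_p(x) \, d\mu_p(y) \ \lesssim \ \sum_{j \geq 0} 2^{-j} \Big(\frac{2^j}{R}\Big)^{1/p} \ \lesssim \ R^{-1/p},
\]
where the series converges because $p>1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{fourier}]
We may assume that $|\xi| \geq 1$. Let $N$ be the smallest power of two with $|\xi| \leq c_p N^{p+1}$. Then $N \sim |\xi|^{1/(p+1)}$, and so $|\xi|N^{-p} \sim |\xi|^{1/(p+1)}$. By Lemma \ref{pieces}, the Cauchy--Schwarz inequality and Lemma \ref{key},
\[
|\widehat{\nu_p}(\xi)|^2 \ \leq \ \frac{1}{N} \sum_{n=N}^{2N-1} |\widehat{\nu_{p,n}}(\xi)|^2 \ \lesssim \ |\xi|^{-\frac{1}{p(p+1)}}. \qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{general}: sums with general sets} \label{generalproof}

The exponent in Theorem \ref{fourier} is too small to give the sharp threshold by a direct use of Plancherel's theorem. We instead apply Plancherel's theorem to small pieces of the convolution, where Lemma \ref{key} gives the optimal exponent, and then add the pieces in $L^1$.

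Applying a Marstrand-type estimate to small pieces is familiar from \cite{Moreira, PS, HS}. The use of $L^1$ norms of Littlewood--Paley pieces to prove absolute continuity appears in recent work of Algom, Rodriguez Hertz and Wang on planar self-conformal measures, as described in \cite[Remark 1.5]{JS}; see also the related results of Jin and Sahlsten in that paper.

From now on, constants may depend on the $p_i$, the $\lambda_i$ and the measure $m$ below, together with its exponents, but never on a scale or a frequency. For $0<\delta<1$, let $N_i=N_i(\delta)$ be the power of two satisfying
\begin{equation} \label{Ni}
2^{-p_i}\delta \ < \ N_i^{-p_i} \ \leq \ \delta,
\end{equation}
and let $\mathcal{N}(\delta)$ be the set of integer vectors $\mathbf{n}=(n_1,\dots,n_l)$ with $N_i \leq n_i<2N_i$ for all $i$.

\begin{prop} \label{ac}
Let $0 \leq t \leq T$ and let $m$ be a compactly supported probability measure on $\R$. Suppose that $m(B(x,r)) \lesssim r^t$ for all $x \in \R$ and $r>0$, and that for all $0<r<1$ the support of $m$ can be covered by $\lesssim r^{-T}$ intervals of length $r$. If
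\[
\kappa \ := \ t+s-1-P(T-t) \ > \ 0,
\]
then $\sigma=m * S_{\lambda_1}\nu_{p_1} * \dots * S_{\lambda_l}\nu_{p_l}$ is absolutely continuous, with a density in $L^r$ for some $r>1$.
\end{prop}

\begin{proof}
Fix a Schwartz function $\chi$ such that $\widehat{\chi}=1$ on $[-1,1]$ and $\widehat{\chi}=0$ outside $[-2,2]$. Define $\psi$ by $\widehat{\psi}(\xi)=\widehat{\chi}(\xi)-\widehat{\chi}(2\xi)$, and put $\psi_X(x)=X\psi(Xx)$. The Fourier transform of $\psi_X$ is bounded and is supported in $\{X/2 \leq |\xi| \leq 2X\}$. In the sense of distributions,
\begin{equation} \label{LP}
\sigma \ = \ \sigma * \chi+\sum_{j \geq 1} \sigma * \psi_{2^j}.
\end{equation}
We will show that, for all large $X$,
\begin{equation} \label{goal}
\|\sigma * \psi_X\|_1 \ \lesssim \ X^{-\gamma}, \qquad \text{where } \gamma=\frac{\kappa}{2(P+1)}.
\end{equation}
Since $\|\sigma * \psi_X\|_\infty \lesssim X$, this gives $\|\sigma * \psi_X\|_r^r \lesssim X^{r-1-\gamma}$. The series \eqref{LP} then converges in $L^r$ for $1 \leq r<1+\gamma$, which proves the proposition.

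We begin by choosing the size of the pieces. Let $b=\min_i c_{p_i}/(2|\lambda_i|)$, and define $\delta$ and $R$ by
\[
R \ = \ X\delta \ = \ b \, \delta^{-1/P}.
\]
Then $R \sim X^{1/(P+1)}$ and $\delta \sim R^{-P}$. We assume that $X$ is large enough that $\delta<1<R$. Let $N_i$ be as in \eqref{Ni}. For $|\xi| \leq 2X$ we have
\[
|\lambda_i \xi| N_i^{-p_i} \ \leq \ 2|\lambda_i| R \ \leq \ c_{p_i} \delta^{-1/P} \ \leq \ c_{p_i} N_i,
\]
so Lemma \ref{key} applies at the frequency $\lambda_i\xi$. If also $|\xi| \geq X/2$, then $|\lambda_i\xi|N_i^{-p_i} \sim R$, and we obtain
\begin{equation} \label{meansquare}
\frac{1}{N_i} \sum_{n=N_i}^{2N_i-1} |\widehat{\nu_{p_i,n}}(\lambda_i\xi)|^2 \ \lesssim \ R^{-1/p_i} \qquad (X/2 \leq |\xi| \leq 2X).
\end{equation}

Let $\mathcal{J}$ be the family of intervals $[j\delta,(j+1)\delta)$, $j \in \mathbb{Z}$, which have positive $m$-measure. By assumption $\#\mathcal{J} \lesssim \delta^{-T}$. Write $m_J$ for the restriction of $m$ to $J \in \mathcal{J}$, and for $\mathbf{n} \in \mathcal{N}(\delta)$ let
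\[
\sigma_{J,\mathbf{n}} \ = \ m_J * S_{\lambda_1}\nu_{p_1,n_1} * \dots * S_{\lambda_l}\nu_{p_l,n_l}.
\]
Let $\E$ denote the average over $\mathbf{n} \in \mathcal{N}(\delta)$. By Lemma \ref{pieces} and the translation invariance of the $L^1$ norm,
\begin{equation} \label{triangle}
\|\sigma * \psi_X\|_1 \ \leq \ \sum_{J \in \mathcal{J}} \E \, \|\sigma_{J,\mathbf{n}} * \psi_X\|_1.
\end{equation}

The measure $\sigma_{J,\mathbf{n}}$ has mass $m(J)$ and is supported in an interval of length $\lesssim \delta$. On the $\delta$-neighbourhood of this interval we use the Cauchy--Schwarz inequality. Outside it we use
\[
\int_{|y|>\delta} |\psi_X(y)| \, dy \ = \ \int_{|y|>R} |\psi(y)| \, dy \ \lesssim \ R^{-\kappa}.
\]
Together these give
\begin{equation} \label{local}
\|\sigma_{J,\mathbf{n}} * \psi_X\|_1 \ \lesssim \ \delta^{1/2} \|\sigma_{J,\mathbf{n}} * \psi_X\|_2+m(J) R^{-\kappa}.
\end{equation}

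It remains to estimate the $L^2$ norms. The bound on the $m$-measure of balls gives
\begin{align*}
\int_{|\xi| \leq 2X} |\widehat{m_J}(\xi)|^2 \, d\xi \ &\lesssim \ \int |\widehat{m_J}(\xi)|^2 e^{-\pi\xi^2/X^2} \, d\xi \\
&= \ X \iint e^{-\pi X^2(x-y)^2} \, dm_J(x) \, dm_J(y) \ \lesssim \ X^{1-t} m(J).
\end{align*}
Since $\mathcal{N}(\delta)$ is a product set, the average of a product of functions of the separate coordinates $n_i$ is the product of the averages. Hence Plancherel's theorem and \eqref{meansquare} yield
\begin{align*}
\E \, \|\sigma_{J,\mathbf{n}} * \psi_X\|_2^2 \ &\lesssim \ \int_{X/2 \leq |\xi| \leq 2X} |\widehat{m_J}(\xi)|^2 \prod_{i=1}^l \E \, |\widehat{\nu_{p_i,n_i}}(\lambda_i\xi)|^2 \, d\xi \\
&\lesssim \ R^{-s} X^{1-t} m(J).
\end{align*}
We insert this in \eqref{triangle} and \eqref{local}, and note that $\sum_J m(J)^{1/2} \leq (\#\mathcal{J})^{1/2} \lesssim \delta^{-T/2}$. The result is
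\[
\|\sigma * \psi_X\|_1 \ \lesssim \ \big(\delta^{1-T} X^{1-t} R^{-s}\big)^{1/2}+R^{-\kappa}.
\]
Finally, $\delta^{1-T} X^{1-t} R^{-s}=\delta^{t-T} R^{1-t-s} \sim R^{-\kappa}$. Since $R \sim X^{1/(P+1)}$, this proves \eqref{goal}.
\end{proof}

We use some standard facts about dimension from \cite[Chapters 5 and 8]{Mattila}. In particular, if $E \subset \R$ is arbitrary and $F \subset \R$ is bounded, then
\begin{equation} \label{product}
\hd(E+F) \ \leq \ \hd(E \times F) \ \leq \ \hd E+\ubd F.
\end{equation}

\begin{proof}[Proof of Theorem \ref{general}]
We first prove part \emph{1}. If $\hd A=0$, then the hypothesis implies $s>1$. In this case we apply Proposition \ref{ac} with $t=T=0$, taking $m$ to be a point mass in $A$.

Otherwise, choose $0<t<\hd A$ and $T>\pd A$ such that $t+s>1+P(T-t)$. The set $A$ is covered by countably many compact sets of upper box dimension less than $T$, and one of them meets $A$ in an analytic set of Hausdorff dimension greater than $t$. By Frostman's lemma, this intersection contains the support of a compactly supported probability measure $m$ with $m(B(x,r)) \lesssim r^t$. This measure satisfies the hypotheses of Proposition \ref{ac}. In both cases, $A+\Sigma$ contains the support of an absolutely continuous probability measure, and so $|A+\Sigma|>0$.

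For part \emph{2}, write $D=\hd A+s>0$. The upper bound $\hd(A+\Sigma) \leq \min\{1,D\}$ follows from \eqref{box} and \eqref{product}. If $D>1$, the lower bound follows from part \emph{1}. If $D \leq 1$, take any $q>1$ with $1/q>1-D$. Applying part \emph{1} with the additional summand $C_q$ gives $|A+\Sigma+C_q|>0$. Therefore, by \eqref{box} and \eqref{product},
\[
1 \ \leq \ \hd(A+\Sigma)+1/q.
\]
Letting $1/q$ decrease to $1-D$ completes the proof.
\end{proof}

\section{Proof of Theorem \ref{main}: sums of $p$-Cantor sets} \label{mainproof}

The dimension formula is part \emph{2} of Theorem \ref{general} with $A=\{0\}$, and it implies that $|\Sigma|=0$ when $s<1$. The case $s>1$ is Proposition \ref{ac} with $m$ the point mass at $0$.

Only the critical case $s=1$ remains, and here necessarily $l \geq 2$. We first treat the linear sets with generic scaling factors. For $w \in \R^l$ and $\eta \geq 0$, let $\Phi_\eta(w)$ be the Lebesgue measure of the closed $\eta$-neighbourhood of
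\[
w_1 K_{p_1}+\dots+w_l K_{p_l}.
\]
Each $\Phi_\eta$ is upper semicontinuous, and hence measurable. Let $W=\prod_i [-|\lambda_i|,|\lambda_i|]$.

\begin{lma} \label{BF}
If $s=1$, then $\int_W \Phi_\eta(w) \, dw \to 0$ as $\eta \to 0$.
\end{lma}

\begin{proof}
For every $0<r<1$, the set $K=K_{p_1} \times \dots \times K_{p_l}$ can be covered by $\lesssim r^{-1}$ cubes of side $r$. Thus $\mathcal{H}^1(K)<\infty$.

We claim that $K$ is purely $1$-unrectifiable. Let $f \colon \R \to \R^l$ be Lipschitz. Each coordinate of $f$ maps $f^{-1}(K)$ into a null set, and so has derivative zero almost everywhere on $f^{-1}(K)$. The area formula then gives $\mathcal{H}^1(K \cap f(\R))=0$, as claimed.

The Besicovitch--Federer projection theorem \cite[Theorem 18.1]{Mattila} states that a purely $1$-unrectifiable Borel set of finite $\mathcal{H}^1$-measure projects to a null set on almost every line through the origin. Hence $\Phi_0(w)=0$ for almost every $w$. Since $\Phi_\eta$ decreases to $\Phi_0$ as $\eta$ decreases to $0$, the lemma follows from dominated convergence.
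\end{proof}

Now fix $\eta>0$, let $\delta$ be small, and let $N_i$ be as in \eqref{Ni}. Since $s=1$, we have $N_1 \cdots N_l \sim \delta^{-1}$. By Lemma \ref{pieces}, $\Sigma$ is the union of one translate of each of the sets
\[
\Sigma_{\mathbf{n}} \ = \ \lambda_1 C_{p_1,n_1}+\dots+\lambda_l C_{p_l,n_l} \qquad (\mathbf{n} \in \mathcal{N}(\delta)).
\]
To each $\mathbf{n}$ we associate the box of scaling factors
\[
V_{\mathbf{n}} \ = \ \big\{ \, \delta^{-1}\big(\lambda_1 u_1^{-p_1},\dots,\lambda_l u_l^{-p_l}\big) \ : \ n_i \leq u_i<n_i+1 \text{ for all } i \, \big\}.
\]
These boxes are pairwise disjoint, and by \eqref{Ni} they lie in $W$. The $i$th side of $V_{\mathbf{n}}$ has length $\sim \delta^{-1} N_i^{-p_i-1} \sim 1/N_i$, so $V_{\mathbf{n}}$ has volume $\sim \delta$.

Let $w \in V_{\mathbf{n}}$ correspond to $(u_1,\dots,u_l)$, and consider the functions \eqref{gdef} with $p=p_i$. By \eqref{sandwich}, both $g_{n_i}(\tau)$ and $u_i^{-p_i}h(\tau)$ lie between $(n_i+1)^{-p_i}h(\tau)$ and $n_i^{-p_i}h(\tau)$. It follows that
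\[
|\lambda_i g_{n_i}(\tau)-\delta w_i h(\tau)| \ \lesssim \ N_i^{-p_i-1} \ \leq \ \delta/N_i \qquad (\tau \in [0,1]).
\]
Every $N_i$ tends to infinity as $\delta \to 0$. So if $\delta$ is small enough in terms of $\eta$, then $\delta^{-1}\Sigma_{\mathbf{n}}$ lies in the closed $\eta$-neighbourhood of $w_1K_{p_1}+\dots+w_lK_{p_l}$, for every $\mathbf{n}$ and every $w \in V_{\mathbf{n}}$. This means that $|\Sigma_{\mathbf{n}}| \leq \delta \, \Phi_\eta(w)$. Averaging over $w \in V_{\mathbf{n}}$ and summing over $\mathbf{n}$, we obtain
\[
|\Sigma| \ \leq \ \sum_{\mathbf{n} \in \mathcal{N}(\delta)} |\Sigma_{\mathbf{n}}| \ \lesssim \ \sum_{\mathbf{n} \in \mathcal{N}(\delta)} \int_{V_{\mathbf{n}}} \Phi_\eta(w) \, dw \ \leq \ \int_W \Phi_\eta(w) \, dw.
\]
The implied constant does not depend on $\eta$. Letting $\eta \to 0$ and applying Lemma \ref{BF} gives $|\Sigma|=0$, which completes the proof of Theorem \ref{main}.

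\end{document}
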